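\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lk}{\mathrm{L}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dCI}{d_{\mathrm{CI}}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\dmix}{d_{\mathrm{mix}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\prom}{\mathsf{Pr}}
\newcommand{\life}{\mathsf{life}}
\newcommand{\bC}{\mathbf{C}}
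\newcommand{\bD}{\mathbf{D}}

\title{Optimal Stability and Consistency of Kernel Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel linkage is a three-parameter hierarchical clustering that generalizes degree-Rips. Rolle and Scoccola proved that it is uniformly continuous from the Gromov--Hausdorff--Prokhorov distance to the correspondence-interleaving distance, and Lipschitz for the uniform kernel. We compute its modulus of continuity exactly, for every kernel and at every scale. It is Lipschitz only for kernels that are constant near zero, and the Gaussian kernel has H\"older exponent $2/3$. We then characterize the kernels for which re-indexing the bandwidth restores Lipschitz stability. In particular, Gaussian kernel linkage is $2$-Lipschitz when indexed by the variance. We also prove a converse to the stability theorem: at a generic space, convergence of kernel linkage is equivalent to Gromov--Hausdorff--Prokhorov convergence. Finally, we determine the continuous densities for which slices of kernel linkage are consistent, attain the exact minimax constant over H\"older densities, and find the optimal constants in the stability theorem for persistence-based flattening.
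\end{abstract}

\tableofcontents

\section{Introduction}

A probability density $f$ on $\R^d$ determines a hierarchical clustering $H(f)$, whose clusters at level $r>0$ are the connected components of $\{f\ge r\}$ \citep{hartigan}. An algorithm that estimates $H(f)$ should converge to it as the sample grows. Its output should also change little when the data are perturbed.

\citet{rs} obtain both properties from one construction, \emph{kernel linkage}. Given a kernel $K$ and a metric probability space $M$, one estimates the density at bandwidth $s$, keeps the points where the estimate is at least $k$, and links those at distance at most $t$. Letting $s,t,k$ vary gives a hierarchical clustering $\Lk^K(M)$. For the uniform kernel and $s=t$, this is the degree-Rips hierarchical clustering $\DR(M)$, which comes from the bifiltration of \citet{lw}.

The main theorem of \citet{rs} states that $\Lk^K$ is uniformly continuous, when inputs are compared by the Gromov--Hausdorff--Prokhorov distance $\dGHP$ and outputs by the correspondence-interleaving distance $\dCI$. For the uniform kernel it gives the Lipschitz constant $2$. This leaves open how stable the other kernels are, and whether a hypothesis as strong as closeness in $\dGHP$ is needed. Our contributions are as follows.

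\begin{itemize}
\item We find the exact modulus of continuity of kernel linkage, for every kernel and every way of indexing the bandwidth.
\item We determine which kernels are Lipschitz stable, and which become so after re-indexing.
\item We show that, at a generic input, the hypothesis of the stability theorem is necessary.
\item We give sharp versions of the consistency and flattening theorems of \citet{rs}.
\end{itemize}

\subsection{Stability}

Write $K_0=K(0)$. Let $\omega_K(\delta)$ be the supremum of $\dCI(\Lk^K(M),\Lk^K(N))$ over all compact metric probability spaces with $\dGHP(M,N)<\delta$.

\begin{result}[Corollary~\ref{cor:closed}]\label{res:modulus}
For every kernel $K$ and every $0<\delta\le1$,
\[
\omega_K(\delta)=\max\Big\{\min(K_0,2\delta),\ \inf\big\{\eps>0: K_0-(1-\delta)K(2\delta/\eps)\le\eps\big\}\Big\}.
\]
The supremum is unchanged if one only allows finite subsets of $\R$.
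\end{result}

Thus stability under small perturbations is governed by the behavior of $K$ at zero. As $\delta\to0$, the modulus is asymptotic to $2^{1/3}\delta^{2/3}$ for the Gaussian kernel and to $\sqrt{2\delta}$ for the triangular kernel.

This seems to count against smooth kernels. However, $\dCI$ depends on how the parameter axes are labeled, and relabeling the bandwidth axis changes none of the clusterings.

\begin{result}[Theorems~\ref{thm:reindex} and~\ref{thm:gauss}]\label{res:reindex}
Kernel linkage is Lipschitz after some re-indexing of the bandwidth if and only if the Lipschitz constant of $K$ on $[0,a]$ tends to $0$ as $a\to0$. Gaussian kernel linkage, indexed by $s^2$, is $2$-Lipschitz. It remains so when the Prokhorov distance is replaced by the $2$-Wasserstein distance.
\end{result}

Our next result says that no distance with a coarser topology can replace $\dGHP$, at most inputs.

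\begin{result}[Theorem~\ref{thm:converse}]\label{res:converse}
For every kernel $K$, there is a dense $G_\delta$ set of compact metric probability spaces $M$ such that, for every sequence $N_j$ of compact metric probability spaces,
\[
\dCI(\Lk^K(N_j),\Lk^K(M))\to0\quad\Longleftrightarrow\quad\dGHP(N_j,M)\to0.
\]
\end{result}

This set contains almost every finite sample from every density on $\R^d$.

\subsection{Consistency}

\citet{rs} prove that slices of kernel linkage are CI-consistent for continuous densities with compact support, without specifying the parameters or a rate. We find the full class of continuous densities for which this holds, and the best possible error.

\begin{result}[Theorems~\ref{thm:cons} and~\ref{thm:minimax}]\label{res:cons}
For a continuous density $f$, explicit slices of kernel linkage are CI-consistent if $f$ vanishes at infinity. Otherwise, no algorithm is. Over H\"older densities of exponent $\beta\le1$, the kernel $(1-u^\beta)_+$ attains the minimax error up to a factor $1+o(1)$.
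\end{result}

\subsection{Flattening a Hierarchical Clustering}

Persistence-based flattening turns a one-parameter hierarchical clustering into a single clustering, using a gap in the list of its bar lengths. \citet{rs} show that it is stable under perturbations smaller than $1/16$ of the gap. Theorem~\ref{thm:flat} gives the same conclusion for perturbations smaller than $1/4$ of the gap, which is optimal.

\subsection{Related Work}

The proof of the stability theorem in \citet[Section~3.1]{rs} produces a family of explicit interleavings. Optimizing over that family gives an upper bound with the correct leading term for kernels such as the Gaussian. The new parts of Result~\ref{res:modulus} are the exact value and the lower bounds. Like those authors, we construct interleavings by comparing density estimates along a correspondence.

\citet{scoccola} lifts the stability theorem to simplicial filtrations. \citet{bl} show that degree-Rips is discontinuous for the Gromov--Prokhorov distance, but stable up to a factor $3$ in the scale. \citet{hs} prove Hausdorff--Prokhorov stability for a Dowker bifiltration. The last two results measure density by the mass of balls, and so do not address other kernels. At a fixed bandwidth, Wasserstein stability of constructions based on the Gaussian kernel is studied by \citet{pwz}. Result~\ref{res:reindex} holds across all bandwidths with one constant.

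The idea of recovering a generic finite space from distributions of distances is due to \citet{bk}, and to \citet{wk} for distributions attached to individual points. Such local distributions were studied by \citet{memoli}. For Result~\ref{res:converse} we combine this idea with a deconvolution argument.

Consistency and rates for cluster tree estimators were established by \citet{cdkl}, \citet{ebw}, and \citet{wlr}; the last paper obtains the H\"older rate up to constants. The optimal kernel in Result~\ref{res:cons}, and the method for obtaining the exact constant, come from the work of \citet{kor} and \citet{kn} on estimation in the supremum norm. \citet{bckl} applied that theory to persistence diagrams in regression. Our part is to carry it over to kernel linkage. Persistence-based flattening is derived from the algorithm of \citet{cgos}.

\section{Hierarchical Clustering}\label{sec:hc}

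We recall the definitions of \citet{rs}, adding only a choice of index for the bandwidth.

\subsection{The Correspondence-Interleaving Distance}

A \textbf{clustering} of a set $X$ is a collection of pairwise disjoint, non-empty subsets. A \textbf{hierarchical clustering} is a family of clusterings indexed by a product of intervals, in which each cluster is contained in a cluster at every later parameter. Later means larger for spatial parameters, and smaller for density thresholds. The family is extended to all real parameters, by $\{X\}$ at new parameters that come after a point of the domain, and by $\emptyset$ at the other new parameters.

A \textbf{correspondence} is a relation $R\subseteq X\times Y$ that projects onto both factors. If $(x,y)\in R$, we call $x$ and $y$ \textbf{partners}. We write $R(C)$ for the set of partners of points of $C$.

\begin{definition}
Hierarchical clusterings of $X$ and $Y$ are \textbf{$\eps$-interleaved with respect to $R$} if, for every cluster $C$ of either one, $R(C)$ lies in a single cluster of the other at the parameter that is $\eps$ later in each coordinate. The distance $\dCI$ is the infimum of such $\eps$ over all $R$.
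\end{definition}

This distance satisfies the triangle inequality. Because of the extension, the interleaving condition is automatic at density thresholds that are at most $\eps$.

\subsection{Degree-Rips and Kernel Linkage}

A \textbf{kernel} is a non-increasing, right-continuous function $K:[0,\infty)\to[0,\infty)$ with finite, positive integral. The uniform kernel is $\mathbf 1_{[0,1)}$, and the Gaussian kernel is $e^{-u^2/2}$. Throughout, $M$ and $N$ are compact metric spaces with Borel probability measures $\mu$ and $\nu$, which need not have full support. Finite metric spaces carry the uniform measure unless another is specified. For $x\in M$ and $s>0$, put
\[
D_x(s)=\int_M K\big(d(x,x')/s\big)\,d\mu(x').
\]
This is non-decreasing in $s$, and tends to $K_0$ as $s\to\infty$. A \textbf{$t$-chain} is a finite sequence of points with consecutive distances at most $t$. The \textbf{$t$-components} of a set are its classes under being joined by a $t$-chain in that set.

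\begin{definition}
An \textbf{indexing} is an increasing homeomorphism $\varphi$ of $(0,\infty)$. For $b,t,k>0$, the \textbf{kernel linkage} $\Lk^{K,\varphi}(M)(b,t,k)$ is the set of $t$-components of $\{x\in M:D_x(\varphi(b))\ge k\}$. We omit $\varphi$ when it is the identity. For the uniform kernel, $\DR(M)(s,k)=\Lk^K(M)(s,s,k)$.
\end{definition}

\section{Stability}\label{sec:stab}

The distance $\dGHP(M,N)$ is the infimum, over isometric embeddings into a common space, of the maximum of the Hausdorff distance and the Prokhorov distance $\dP(\mu,\nu)$. The \textbf{distortion} of a correspondence $R$ is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in R$. Consider the statement
\begin{equation}\label{eq:ghp}
\text{some correspondence has distortion $\le2\delta$, and mass $\ge1-\delta$ for a coupling of $\mu$ and $\nu$.}
\end{equation}
If $\dGHP(M,N)<\delta$, then \eqref{eq:ghp} holds for $R=\{(x,y):d(x,y)\le\delta\}$, by Strassen's theorem \citep[Section~11.6]{dudley}. Conversely, \eqref{eq:ghp} implies $\dGHP(M,N)\le\delta$: glue the spaces using $d(x,y)=\delta+\inf_{(x',y')\in R}(d(x,x')+d(y',y))$.

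\subsection{The Modulus of Continuity of Kernel Linkage}

We first translate interleavings into inequalities between density estimates.

\begin{lemma}\label{lem:basic}
Let $R\subseteq M\times N$ be a correspondence. Consider the condition that, for all $(x,y)\in R$ and $b>0$,
\begin{equation}\label{eq:star}
D_x(\varphi(b))-D_y(\varphi(b+\eps))\le\eps\quad\text{and}\quad D_y(\varphi(b))-D_x(\varphi(b+\eps))\le\eps.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:star} holds and $R$ has distortion at most $\eps$, then $\Lk^{K,\varphi}(M)$ and $\Lk^{K,\varphi}(N)$ are $\eps$-interleaved with respect to $R$.
\item If they are $\eps$-interleaved with respect to $R$, then \eqref{eq:star} holds.
\item If they are so interleaved, $\eps<K_0$, and $(x,y),(x',y')\in R$, then $x$ and $x'$ are joined by a $t$-chain in $M$ for every $t>d(y,y')+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a $t$-chain of points that are clustered at $(b,t,k)$, with $k>\eps$. Any choice of partners is a $(t+\eps)$-chain of points that are clustered at $(b+\eps,t+\eps,k-\eps)$.

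For (2), let $k=D_x(\varphi(b))$. If $k\le\eps$, the first inequality is trivial. Otherwise $x$ is clustered at $(b,1,k)$, so $y$ is clustered at $(b+\eps,1+\eps,k-\eps)$. The second inequality is symmetric.

For (3), fix $k\in(\eps,K_0)$. For large $b$, the points $y,y'$ share a cluster at $(b,t-\eps,k)$. Hence $x,x'$ share a cluster at $(b+\eps,t,k-\eps)$.
\end{proof}

Define $\omega_{K,\varphi}$ in the same way as $\omega_K$, using $\Lk^{K,\varphi}$. Since no point is clustered at thresholds above $K_0$, we always have $\omega_{K,\varphi}\le K_0$. For $0<\delta\le1$, put
\begin{align*}
\Delta(\delta,\eps)&=\sup_{b,u>0}\left[K\Big(\frac{u}{\varphi(b)}\Big)-K\Big(\frac{u+2\delta}{\varphi(b+\eps)}\Big)\right],\\
e(\delta)&=\inf\{\eps>0:\delta K_0+(1-\delta)\Delta(\delta,\eps)\le\eps\}.
\end{align*}
The quantity $\Delta$ lies in $[0,K_0]$ and is non-increasing in $\eps$. In particular, $\delta K_0\le e(\delta)\le K_0$. By right-continuity, allowing $u=0$ does not change $\Delta$.

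\begin{theorem}\label{thm:main}
For every kernel $K$, every indexing $\varphi$, and every $0<\delta\le1$,
\[
\omega_{K,\varphi}(\delta)=\max\{\min(K_0,2\delta),\,e(\delta)\}.
\]
\end{theorem}

\begin{proof}
For the upper bound, it is enough to construct an $\eps$-interleaving when $\dGHP(M,N)<\delta$ and $\eps>\max(2\delta,e(\delta))$. Take $R$ and a coupling $\pi$ as in \eqref{eq:ghp}. Let $(x,y)\in R$, and write $s=\varphi(b)$ and $s'=\varphi(b+\eps)$. Then
\begin{equation}\label{eq:int}
D_x(s)-D_y(s')=\int\left[K\Big(\frac{d(x,x')}{s}\Big)-K\Big(\frac{d(y,y')}{s'}\Big)\right]d\pi(x',y').
\end{equation}
On $R$ we have $d(y,y')\le d(x,x')+2\delta$, so the integrand is at most $\Delta(\delta,\eps)$. Elsewhere it is at most $K_0$. Thus the integral is at most $\delta K_0+(1-\delta)\Delta(\delta,\eps)\le\eps$. By symmetry, Lemma~\ref{lem:basic}(1) applies.

For the lower bound, first let $\eps<\min(K_0,2\delta)$. Let $N$ be a point, and let $M$ consist of two points at a distance strictly between $\eps$ and $2\delta$. Then $\dGHP(M,N)<\delta$, and Lemma~\ref{lem:basic}(3) excludes an $\eps$-interleaving.

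Next let $0<\eps<\eps_1<e(\delta)$. Choose $b,u>0$ such that, with $s=\varphi(b)$,
\[
\delta K_0+(1-\delta)\left[K(u/s)-K\big((u+2\delta)/\varphi(b+\eps_1)\big)\right]>\eps_1.
\]
Put $s'=\varphi(b+\eps)<\varphi(b+\eps_1)$. For $\delta'<\delta$ close to $\delta$, we have $(u+2\delta')/s'\ge(u+2\delta)/\varphi(b+\eps_1)$, and therefore
\begin{equation}\label{eq:gap}
\delta'K_0+(1-\delta')\left[K(u/s)-K\big((u+2\delta')/s'\big)\right]>\eps.
\end{equation}

Let $M=\{z_0,\dots,z_{2n}\}$. The points $z_0,\dots,z_n$ are at mutual distance $u$, and all other non-zero distances equal $T\ge u$. Give mass $\delta'$ to $z_0$ and mass $(1-\delta')/n$ to each of $z_1,\dots,z_n$. Obtain $N$ by adding $2\delta'$ to every non-zero distance, and moving the mass of $z_0$ to $z_{n+1},\dots,z_{2n}$ in equal parts. The identity correspondence shows that $\dGHP(M,N)\le\delta'$. In $M$ we have $D_{z_0}(s)=\delta'K_0+(1-\delta')K(u/s)$, whereas every $y\in N$ satisfies
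\[
D_y(s')\le(1-\delta')K\big((u+2\delta')/s'\big)+K_0/n+K(T/s').
\]
For large $n$ and $T$, it follows from \eqref{eq:gap} that \eqref{eq:star} fails for every possible partner of $z_0$. So there is no $\eps$-interleaving.
\end{proof}

For the usual indexing, the supremum defining $\Delta$ can be eliminated.

\begin{corollary}\label{cor:closed}
If $\varphi$ is the identity, then
\[
e(\delta)=\inf\{\eps>0:K_0-(1-\delta)K(2\delta/\eps)\le\eps\}.
\]
Moreover, $\omega_K$ is unchanged if $M$ and $N$ range only over finite subsets of $\R$.
\end{corollary}

\begin{proof}
The number $(u+2\delta)/(b+\eps)$ lies between $u/b$ and $2\delta/\eps$. If it is at most $u/b$, the bracket defining $\Delta$ is non-positive. Otherwise it is at most $2\delta/\eps$, and the bracket is at most $K_0-K(2\delta/\eps)$. Taking $u=b^2$ and $b\to0$ gives a lower bound. Together,
\[
K_0-K(2\delta/\eps')\le\Delta(\delta,\eps)\le K_0-K(2\delta/\eps)\qquad\text{for all }\eps'>\eps.
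\]
Hence the two infima agree. The examples in $\R$ are given in Appendix~\ref{app:stab}.
\end{proof}

\begin{corollary}\label{cor:lip}
Let $a=\sup\{u:K(u)=K_0\}$.
\begin{enumerate}
\item $\Lk^K$ is Lipschitz if and only if $a>0$. Its optimal constant is then $\max(2,\,2/a,\,K_0)$.
\item If $K_0-K(u)\sim cu^p$ as $u\to0$, with $c,p>0$, then $\omega_K(\delta)\sim(2^pc)^{1/(p+1)}\delta^{p/(p+1)}$ as $\delta\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\eps=C\delta$, the inequality in Corollary~\ref{cor:closed} reads $K_0-(1-\delta)K(2/C)\le C\delta$. If $2/C>a$, it fails for small $\delta$. If $2/C<a$, it is equivalent to $C\ge K_0$. With Theorem~\ref{thm:main}, this gives (1).

For $\eps=A\delta^{p/(p+1)}$, the left side of the inequality is $(c(2/A)^p+o(1))\delta^{p/(p+1)}$. For small $\delta$, the inequality therefore holds if $A^{p+1}>2^pc$ and fails if $A^{p+1}<2^pc$.
\end{proof}

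\subsection{Lipschitz Stability after Re-Indexing}

We now decide when the failure of Lipschitz stability can be blamed on the indexing.

\begin{theorem}\label{thm:reindex}
There is an indexing $\varphi$ for which $\Lk^{K,\varphi}$ is Lipschitz if and only if $\Lip(K|_{[0,a]})\to0$ as $a\to0$. In that case one can achieve the constant $\max(2,K_0+1)$.
\end{theorem}

The condition holds whenever $K$ is continuously differentiable near $0$ with $K'(0)=0$. No regularity is needed elsewhere. For $K_0\le1$ the constant is $2$, which is optimal by Theorem~\ref{thm:main}.

\begin{proof}
Assume the condition on $K$. Put
\[
w_0(s)=\tfrac13\sup\{a\le1:\Lip(K|_{[0,a]})\le s/2\},\qquad w(s)=\frac1s\int_0^sw_0.
\]
Then $w$ is positive, continuous, and non-decreasing, and $K$ is $(s/2)$-Lipschitz on $[0,2w(s)]$. Let $\varphi$ be the inverse of $s\mapsto\int_0^sw$. This is a concave indexing, with $\varphi'=1/w(\varphi)$.

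Fix $b,u>0$. For $\tau\in[0,2\delta]$, write $s(\tau)=\varphi(b+\tau)$ and $z(\tau)=(u+\tau)/s(\tau)$, so that
\[
z'=\frac1s\Big(1-\frac{z}{w(s)}\Big).
\]
By concavity of $\varphi$, the sublevel sets of $z$ are intervals. Thus $z$ is non-decreasing to the right of a minimizer $\tau_0$. On $(\tau_0,2\delta)$, the formula for $z'$ then gives $z\le w(s)$ and $0\le z'\le1/s$. So $K\circ z$ is $(1/2)$-Lipschitz on $[\tau_0,2\delta]$, and
\[
K(z(0))\le K(z(\tau_0))\le K(z(2\delta))+\delta.
\]
This proves $\Delta(\delta,2\delta)\le\delta$. Theorem~\ref{thm:main} gives the stated constant.

Conversely, suppose $\omega_{K,\varphi}(\delta)<C\delta$ for all $\delta$. Then $e(\delta)<C\delta$, so $\Delta(\delta,C\delta)\le2C\delta$ for $\delta\le1/2$. Being monotone, $\varphi$ is differentiable almost everywhere. Let $b$ be a point of differentiability, and let $s=\varphi(b)$. There are $A>0$ and $\delta_0\in(0,1/2]$ with $\varphi(b+C\delta)\le s+A\delta\le2s$ for $\delta\le\delta_0$. For $0<z\le1/A$,
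\[
\frac{zs+2\delta}{\varphi(b+C\delta)}\ge z+\frac{(2-Az)\delta}{s+A\delta}\ge z+\frac{\delta}{2s}.
\]
Taking $u=zs$ in the definition of $\Delta$, we get $K(z)-K(z+\delta/(2s))\le2C\delta$ for all $\delta\le\delta_0$. Hence $K$ is $4Cs$-Lipschitz on $[0,1/A]$. Finally, $b$ can be chosen so that $s$ is arbitrarily small.
\end{proof}

For the common smooth kernels the indexing is explicit, and the hypothesis on the inputs can be relaxed.

\begin{definition}
Let $\dmix(M,N)$ be the infimum of all $\delta$ with the following property. There are isometric embeddings into a common space with Hausdorff distance at most $\delta$, a coupling $\pi$, and a Borel set $G\subseteq M\times N$, such that $\pi(G)\ge1-\delta$ and $\int_Gd(x,y)^2\,d\pi\le\delta^2$.
\end{definition}

Taking $G=\{d\le\delta\}$ shows that $\dmix\le\dGHP$. Taking $G=M\times N$ shows that $\dmix$ is also bounded by the $2$-Wasserstein analogue of $\dGHP$.

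\begin{theorem}\label{thm:gauss}
Suppose that $K_0\le1$ and that $K(u)-K(v)\le c(v^2-u^2)$ whenever $u\le v$. Let $\varphi(b)=\sqrt{2cb}$. Then
\[
\dCI(\Lk^{K,\varphi}(M),\Lk^{K,\varphi}(N))\le2\,\dmix(M,N).
\]
\end{theorem}

For the Gaussian kernel, $c=1/2$ and $b=s^2$. For the Epanechnikov kernel $(1-u^2)_+$, we have $c=1$.

\begin{proof}
Take $\delta>0$, $\pi$, and $G$ as in the definition. The correspondence $R=\{d\le\delta\}$ has distortion at most $2\delta$. Let $(x,y)\in R$, $s=\varphi(b)$, and $s'=\varphi(b+2\delta)$, so that $s'^2=s^2+4c\delta$. Given $(x',y')$, put $u=d(x,x')$ and $w=\delta+d(x',y')$. Then $d(y,y')\le u+w$, and the Cauchy--Schwarz inequality gives
\[
\frac{(u+w)^2}{s'^2}\le\frac{u^2}{s^2}+\frac{w^2}{4c\delta}.
\]
So the integrand in \eqref{eq:int} is at most $w^2/(4\delta)$. By Minkowski's inequality, $\int_Gw^2\,d\pi\le4\delta^2$. Thus $G$ contributes at most $\delta$ to \eqref{eq:int}, and its complement contributes at most $\delta K_0\le\delta$. Apply Lemma~\ref{lem:basic}(1) with $\eps=2\delta$.
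\end{proof}

\begin{remark}
These interleavings restrict to every line $b\mapsto(b,\alpha b,y-\sigma b)$, where $\alpha,\sigma,y>0$ and $0<b<y/\sigma$. The resulting one-parameter hierarchical clustering is $2\max(1,1/\alpha,1/\sigma)$-Lipschitz. In the original coordinates, these slices are parabolas.
\end{remark}

\subsection{A Converse to Stability}

Call $M$ \textbf{rigid} for $K$ if $\dCI(\Lk^K(N_j),\Lk^K(M))\to0$ implies $\dGHP(N_j,M)\to0$, for every sequence $N_j$. Say that a finite metric probability space is in \textbf{general position} if every point has positive mass and different pairs of points are at different distances. For such a space, $g$ denotes a positive lower bound for the difference between distinct values of the metric, including the value $0$.

Write $P_x$ for the law of the distance from $x$ to a random point of its space. The next lemma, proved in Appendix~\ref{app:stab}, says that no kernel loses this information.

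\begin{lemma}\label{lem:deconv}
Let $x\in M$ and $y_j\in N_j$. If $D_{y_j}(s)\to D_x(s)$ at every continuity point $s>0$ of $D_x$, then $P_{y_j}\to P_x$ weakly.
\end{lemma}

\begin{theorem}\label{thm:converse}
For every kernel, all spaces in general position are rigid. The rigid spaces form a dense $G_\delta$ subset of the space of compact metric probability spaces.
\end{theorem}

That space is complete \citep{adh}, so rigidity is generic in the sense of Baire.

\begin{proof}
Let $M$ be in general position, with $n$ points of masses $m_x$. Let $R_j\subseteq M\times N_j$ give $\eps_j$-interleavings, with $\eps_j\to0$. For $(x,y)\in R_j$ and $s>\eps_j$, Lemma~\ref{lem:basic}(2) gives
\[
D_x(s-\eps_j)-\eps_j\le D_y(s)\le D_x(s+\eps_j)+\eps_j.
\]
Since $M$ is finite, Lemma~\ref{lem:deconv} implies that $\sup_{(x,y)\in R_j}\dP(P_x,P_y)\to0$.

Fix $0<\eta<g/4$ with $(n+1)\eta<\min_xm_x$. Take $j$ so large that this supremum is below $\eta$ and $\eps_j<\min(K_0,g/2)$, and drop $j$ from the notation. Since $P_x$ has an atom of mass $m_x$ at zero,
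\[
\nu(B(y,\eta))\ge m_x-\eta\qquad\text{for all }y\in R(x),
\]
where $B$ denotes an open ball. By Lemma~\ref{lem:basic}(3), the sets $R(x)$ are at mutual distance at least $g/2$. Choose $y_x\in R(x)$. The balls $B_x=B(y_x,\eta)$ satisfy $B_x\subseteq R(x)$, and together they miss a mass of at most $n\eta$. For $y\in R(x)$, the ball $B(y,\eta)$ has mass greater than $n\eta$. It must meet one of these balls, and this can only be $B_x$. Hence $d(y,y_x)<2\eta$.

Let $x\ne x'$, and put $\ell=d(y_x,y_{x'})$. The law $P_{y_x}$ gives mass at least $\nu(B_{x'})>\eta$ to the $\eta$-neighborhood of $\ell$. So $\ell$ is within $2\eta$ of an atom of $P_x$, and likewise of an atom of $P_{x'}$. These atoms are non-zero and differ by less than $g$. By general position, both equal $d(x,x')$.

It follows that $R$ has distortion at most $6\eta$. Matching mass $m_x-\eta$ at $x$ with mass in $B_x$ gives a coupling that puts mass at least $1-n\eta$ on $R$. By \eqref{eq:ghp}, $\dGHP(M,N)\le\max(3,n)\eta$. As $\eta$ was arbitrary, $M$ is rigid.

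Spaces in general position are dense: approximate by a finite space, make all masses positive, and add generic numbers from $[\eta,2\eta]$ to the non-zero distances. Finally, let $U_i$ be the set of $M$ for which, for some $\eps>0$, the set $\{N:\dCI(\Lk^K(N),\Lk^K(M))<\eps\}$ has $\dGHP$-diameter less than $1/i$. Each $U_i$ is open, by continuity of $\Lk^K$ and the triangle inequality. The set of rigid spaces is $\bigcap_iU_i$.
\end{proof}

\begin{remark}
Some spaces are not rigid. Take the vertex sets of the complete bipartite graph on $3+3$ vertices and of the triangular prism, with distance $1$ between adjacent vertices and $2$ otherwise. These spaces are not isometric. Both graphs are connected and $3$-regular, so any bijection identifies their kernel linkages.
\end{remark}

For degree-Rips, the inequality $\dCI\le2\,\dGHP$ of \citet{rs} is locally an equality. The proof is in Appendix~\ref{app:stab}.

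\begin{proposition}\label{prop:iso}
Let $M$ and $N$ be $n$-point metric spaces, with $M$ in general position. If $\dCI(\DR(M),\DR(N))<\min(1/n,g/2)$, then $\dCI(\DR(M),\DR(N))=2\,\dGHP(M,N)$.
\end{proposition}

\section{Consistency}\label{sec:cons}

Let $X$ be a sample of $n$ independent points $X_1,\dots,X_n$ with density $f$. The \textbf{closest point correspondence} relates each point of the support of $f$ to its nearest sample points. For a one-parameter hierarchical clustering $\hat H$ of $X$, let $\err(\hat H,f)$ be the infimum of all $\eps$ such that $\hat H$ and $H(f)$ are $\eps$-interleaved with respect to this correspondence. An algorithm is \textbf{CI-consistent} for $f$ if, for some choice of its parameters, this error tends to $0$ in probability.

Assume that $v_s=\int_{\R^d}K(|z|/s)\,dz$ is finite. Given $h_n>0$ and $\alpha_n\in(0,1]$, let $s(r)\in(0,h_n)$ be the solution of $rv_s=1-s/h_n$, and put
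\[
\hat H_n(r)=\Lk^K(X)\big(s(r),\,\alpha_ns(r),\,1-s(r)/h_n\big),\qquad r>0.
\]
This is a linear slice, labeled by density level. For the uniform kernel and $\alpha_n=1$, it is the re-parameterized $\lambda$-linkage of \citet{rs} with intercepts $h_n$ and $1$.

\begin{theorem}\label{thm:cons}
Let $f$ be a continuous density on $\R^d$.
\begin{enumerate}
\item If $f$ vanishes at infinity, $h_n\to0$, and $n(\alpha_nh_n)^d/\log n\to\infty$, then $\err(\hat H_n,f)\to0$ almost surely.
\item If $f$ does not vanish at infinity, no algorithm is CI-consistent for $f$.
\end{enumerate}
\end{theorem}

Now fix $0<\beta\le1$ and $\Lambda>0$. Let $\Sigma$ be the set of densities with $|f(z)-f(z')|\le\Lambda|z-z'|^\beta$. They are bounded by the number $m$ determined by $\int(m-\Lambda|z|^\beta)_+\,dz=1$. Put $\psi(z)=(1-|z|^\beta)_+$ and $I=\int\psi^2$, and define
\begin{equation}\label{eq:hn}
h_n=\left(\frac{2dm}{(2\beta+d)\Lambda^2I}\cdot\frac{\log n}{n}\right)^{1/(2\beta+d)},\qquad\eps_n=\Lambda h_n^\beta,\qquad\alpha_n=\frac1{\log n}.
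\end{equation}

\begin{theorem}\label{thm:minimax}
Let $0<\theta<1$. For the kernel $K(u)=(1-u^\beta)_+$ and the parameters \eqref{eq:hn},
\[
\sup_{f\in\Sigma}\PP\big(\err(\hat H_n,f)>(1+\theta)\eps_n\big)\to0.
\]
For any hierarchical clusterings $\tilde H_n$ computed from the sample,
\[
\sup_{f\in\Sigma}\PP\big(\err(\tilde H_n,f)\ge(1-\theta)\eps_n\big)\to1.
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:cons}.

\section{Persistence-Based Flattening}\label{sec:flat}

We use the terminology of \citet[Sections~5 and~6]{rs}. Let $H$ be a hierarchical clustering of a set $X$, indexed by an increasing parameter $r\in\R$. Its \textbf{pruning} $H_{\ge\tau}(r)$ consists of the clusters of $H(r)$ that contain a cluster of $H(r-\tau)$. Its \textbf{persistent clusters} are the edges of its dendrogram. Each is a family of clusters $\bC(r)$ indexed by an interval $\life(\bC)$, and is itself a hierarchical clustering. The \textbf{leaves} are the minimal persistent clusters. Equivalently, a cluster belongs to a leaf if it contains at most one cluster at each earlier parameter.

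We assume that $H$ is \textbf{essentially finite}, meaning that $H_{\ge\tau}$ has finitely many persistent clusters for every $\tau>0$. Its prominence diagram $\prom(H)(0)\ge\prom(H)(1)\ge\cdots$ lists the lengths of its bars. The \textbf{$n$th gap} is the interval $(\prom(H)(n),\prom(H)(n-1))$. If this is non-empty and bounded, with midpoint $\tau_H$, the \textbf{flattening} $\PF(H,n)$ is the set of leaves of $H_{\ge\tau_H}$.

\begin{theorem}\label{thm:flat}
Let $H$ and $E$ be essentially finite and $\eps$-interleaved with respect to $R$. Suppose that the $n$th gap of $H$ has finite length greater than $4\eps$. Then there is a bijection $\PF(H,n)\to\PF(E,n)$ under which corresponding persistent clusters are $3\eps$-interleaved with respect to $R$. Neither $4$ nor $3$ can be decreased.
\end{theorem}

The earlier proof, with $16$ in place of $4$, needs both pruned hierarchies to have long leaves. We only need this for one of them, because they have the same number of leaves. See Appendix~\ref{app:flat}.

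\section{Conclusions}

For every kernel, we now know the optimal conclusion in the stability theorem, and we know that its hypothesis is generically necessary. Two questions remain open. We do not have a description of all rigid spaces. Also, the lower bound in Theorem~\ref{thm:minimax} uses the closest point correspondence, as the definition of CI-consistency does. We do not know the minimax constant when the correspondence may be chosen freely.

\appendix
\section{Missing Details}

\subsection{Details from Section~\ref{sec:stab}}\label{app:stab}

\begin{proof}[Proof of the last statement of Corollary~\ref{cor:closed}]
The first example in the proof of Theorem~\ref{thm:main} lies in $\R$, so let $0<\eps<e(\delta)$. By the formula for $e(\delta)$, there are $\delta'<\delta$ and $s>0$ with $(1-\delta')K(2\delta'/(s+\eps))<K_0-\eps$. Let $M=\{0,T,2T,\dots,nT\}$, with all mass at $0$. Let $N=\{-\delta',\delta',T,2T,\dots,nT\}$, with mass $1-\delta'$ at $-\delta'$ and mass $\delta'/n$ at each $iT$. Then $\dGHP(M,N)\le\delta'$.

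For large $n$ and $T$, every $y\in N$ other than $-\delta'$ has $D_y(s+\eps)<K_0-\eps=D_0(s)-\eps$. In an $\eps$-interleaving, the only partner of $0$ would therefore be $-\delta'$. By Lemma~\ref{lem:basic}(3), a partner of $\delta'$ would be joined to $0$ by a chain with steps shorter than $T$, and so would equal $0$. This is a contradiction.

Every finite weighted subset of $\R$ is a $\dGHP$-limit of finite subsets of $\R$ with uniform measure. Since $\Lk^K$ is continuous, uniform measures give the same supremum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deconv}]
Let $V$ be a random variable with $\PP(V>v)=K(v)/K_0$ for $v\ge0$. Then $V>0$ almost surely, and $\E V<\infty$. Let $U_j$ and $U$ be independent of $V$, with laws $P_{y_j}$ and $P_x$. We have $D_x(s)=K_0\,\PP(U/V<s)$, and similarly for $y_j$. So the hypothesis says that $U_j/V\to U/V$ in law.

The sequence $U_j=(U_j/V)V$ is tight. Let $U'$ be a subsequential limit in law, taken independent of $V$. Then $U'/V$ and $U/V$ have the same law. Thus $\PP(U'=0)=\PP(U=0)$, and for all $\xi\in\R$,
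\[
\E[(U')^{i\xi};\,U'>0]\;\E V^{-i\xi}=\E[U^{i\xi};\,U>0]\;\E V^{-i\xi}.
\]
The function $z\mapsto\E V^z$ is continuous on the strip $0\le\mathrm{Re}\,z\le1$, holomorphic in its interior, and equal to $1$ at $0$. By Schwarz reflection, it cannot vanish on a segment of the imaginary axis. We may therefore cancel $\E V^{-i\xi}$ for a dense set of $\xi$. By continuity, the first factors agree for all $\xi$. Uniqueness of Fourier transforms shows that $U'$ and $U$ have the same law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $R$ give an $\eps$-interleaving, with $\eps<\min(1/n,g/2)$. Each $y\in N$ is clustered at $(s,1/n)$ for every $s>0$, so its partners share a cluster at $(s+\eps,1/n-\eps)$. For small $s$, that cluster is a singleton. Thus $y$ has exactly one partner, and $R$ is a bijection.

Let $(x,y)\in R$. If $B(x,s)$ has at least $i$ points, then $B(y,s+\eps)$ has at least $i-n\eps>i-1$ points, and conversely. So the sorted lists of distances from $x$ and from $y$ differ by at most $\eps$ in each entry. If $(x',y')$ is another pair in $R$, then $d(y,y')$ is within $\eps$ of a non-zero distance from $x$, and of a non-zero distance from $x'$. As $2\eps<g$, both equal $d(x,x')$. Hence $R$ has distortion at most $\eps$, and \eqref{eq:ghp} gives $2\,\dGHP(M,N)\le\eps$. The opposite inequality is the stability of degree-Rips.
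\end{proof}

\subsection{Details from Section~\ref{sec:cons}}\label{app:cons}

\begin{lemma}\label{lem:det}
Let $X$ be a finite subset of the support of a bounded density $f$. Let $\hat H$ be a hierarchical clustering in which $\hat H(r)$, for $r>0$, consists of the $t(r)$-components of a set $V_r\subseteq X$. Let $\eps,\eta,t>0$, and suppose that:
\begin{enumerate}
\item[(a)] $x\in V_r$ if $r\le f(x)-\eps$, and $x\notin V_r$ if $r\ge f(x)+\eps$;
\item[(b)] $t(r)\le t$ for all $r$, and $t(r)\ge t/2$ for $r\le\sup f$;
\item[(c)] $|f(z)-f(z')|\le\eta/2$ whenever $|z-z'|\le t$;
\item[(d)] every point of $\{f\ge\eta\}$ is at distance less than $t/6$ from $X$.
\end{enumerate}
Then $\err(\hat H,f)\le\eps+2\eta$.
\end{lemma}

\begin{proof}
Let $r>\eps+2\eta$, and let $A\in H(f)(r)$. By (d), (c), and (a), all partners of points of $A$ lie in $V_{r-\eps-\eta}$. Since $A$ is connected, any two of its points are joined by a $(t/6)$-chain in $A$. Partners of the points of this chain form a $(t/2)$-chain. So the partners of $A$ lie in one cluster of $\hat H(r-\eps-\eta)$.

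Now let $C\in\hat H(r)$. The union $W$ of the closed balls of radius $t$ around its points is connected. On $W$ we have $f\ge r-\eps-\eta>\eta$. Suppose that $x\in C$ is a nearest sample point to $z$. It is then a nearest sample point to every point of the segment $[x,z]$. By (d), this segment has no point at distance $t/6$ from $x$, so $z\in W$. Thus the partners of $C$ lie in one cluster of $H(f)(r-\eps-\eta)$.
\end{proof}

We apply the lemma to $\hat H_n$ with $t=\alpha_nh_n$, using three observations.

First, $s(r)/h_n\to1$ uniformly for bounded $r$. This gives (b) for large $n$.

Second, assume (c), and choose a maximal $(t/12)$-separated subset of $\{f\ge\eta\}$. The balls of radius $t/24$ around its points are disjoint. Each has probability at least $p=c_d\eta t^d$, for a constant $c_d>0$. If they all contain sample points, (d) holds. So (d) fails with probability at most $e^{-np}/p$, which is summable in $n$ if $n\eta t^d/\log n\to\infty$.

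Third, put $\kappa_{z,s}=K(|z-\cdot|/s)/v_s$ and $\hat f_s(z)=n^{-1}\sum_j\kappa_{z,s}(X_j)$. Then $X_i\in V_r$ if and only if $\hat f_{s(r)}(X_i)\ge r$. The sets $V_r$ decrease with $r$, so (a) follows from
\begin{equation}\label{eq:a}
|\hat f_{s(r)}(X_i)-f(X_i)|<\eps\quad\text{for all $i$ and all positive }r\in\{f(X_i)\pm\eps\}.
\end{equation}
To prove \eqref{eq:a}, write $Z(\kappa)=n^{-1}\sum_j\kappa(X_j)-\int\kappa f$. If $\|\kappa\|_\infty=O(h_n^{-d})$ and $\ell\ge1$, Bernstein's inequality gives, with probability at least $1-2e^{-\ell}$,
\begin{equation}\label{eq:bern}
|Z(\kappa)|\le\Big(\frac{2\ell}{n}\int\kappa^2f\Big)^{1/2}+O\Big(\frac{\ell}{nh_n^d}\Big).
\end{equation}
This also holds when $\kappa$ depends on a single $X_i$: condition on $X_i$, and absorb its summand in the last term.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
In (1), $f$ is bounded and uniformly continuous. Fix $\eps=\eta>0$. Then (c) holds for large $n$, and $\int\kappa_{z,s}f\to f(z)$ uniformly in $z$ as $s\to0$. Apply \eqref{eq:bern} with $\ell=3\log n$ to the at most $2n$ functions occurring in \eqref{eq:a}. The bound is $O\big((\log n/(nh_n^d))^{1/2}\big)=o(1)$. So the hypotheses of Lemma~\ref{lem:det} fail with summable probability, and the Borel--Cantelli lemma finishes the proof.

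In (2), choose $a>0$ such that $\{f\ge a\}$ is unbounded. For any finite sample, some closed Voronoi cell has unbounded intersection with this set. That cell is convex and has non-empty interior, so it has infinite volume. Hence the infimum of $f$ on it is $0$. By continuity, it contains points $z,z'$ with $f(z)\ge a$ and $f(z')=a/2$. These have a common partner, so an $\eps$-interleaving forces $a/2\ge a-2\eps$. The error is therefore always at least $a/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Put $J=\int\psi$ and $\ell_n=\frac{d}{2\beta+d}\log n$. Then \eqref{eq:hn} says that
\begin{equation}\label{eq:balance}
n\eps_n^2h_n^dI=2m\ell_n.
\end{equation}

\emph{Upper bound.} All estimates are uniform over $\Sigma$. Take $\eta=2\Lambda t^\beta=o(\eps_n)$. Then (c) holds and $n\eta t^d/\log n\to\infty$, so only \eqref{eq:a} remains. For $s\le h_n$, the bias satisfies
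\[
\Big|\int\kappa_{z,s}f-f(z)\Big|\le\frac{\eps_n}{J}\int|u|^\beta\psi(u)\,du=\Big(1-\frac IJ\Big)\eps_n.
\]
For $\ell=O(\log n)$, the last term in \eqref{eq:bern} is $O(\eps_n^2)$.

Fix $\zeta>0$. A maximal $(h_n/\log n)$-separated subset of $\{f\ge\zeta\}$ has at most $e^{(1+o(1))\ell_n}$ points. We have $\int\kappa_{z,h_n}^2f\le mI/(J^2h_n^d)$. Use \eqref{eq:bern} with $\ell=(1+\zeta)\ell_n$, together with \eqref{eq:balance}. With probability tending to $1$, all points $z$ of this subset satisfy
\[
|Z(\kappa_{z,h_n})|\le\big(\sqrt{1+\zeta}\,I/J+o(1)\big)\eps_n.
\]

Now consider a function $\kappa_{X_i,s}$ occurring in \eqref{eq:a}, and use \eqref{eq:bern} with $\ell=3\log n$. If $f(X_i)\ge\zeta$, let $z$ be a nearest point of the subset. Translations and dilations are continuous in $L^2$, so $\|\kappa_{X_i,s}-\kappa_{z,h_n}\|_2^2=o(h_n^{-d})$. Hence $Z(\kappa_{X_i,s}-\kappa_{z,h_n})=o(\eps_n)$. If $f(X_i)<\zeta$, then $f\le2\zeta$ on the support of $\kappa_{X_i,s}$ for large $n$. Hence $|Z(\kappa_{X_i,s})|\le C\sqrt\zeta\,\eps_n$, with $C$ independent of $\zeta$. Adding the bias and taking $\zeta$ small proves \eqref{eq:a} with $\eps=(1+\theta/2)\eps_n$.

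\emph{Lower bound.} Choose $a\in(1-\theta,1)$, and put $\chi=a(\psi-\rho^{-d}\psi(\cdot/\rho))$. For large $\rho$, this compactly supported function has H\"older constant at most $1$, and
\[
|\chi|\le1,\qquad\int\chi=0,\qquad\chi(0)>1-\theta,\qquad\int\chi^2<I.
\]
Choose $m'<m$ such that $c=m\int\chi^2/(m'I)<1$. There is a ball $Q$ of radius $q>0$ for which $f_0=(m'-\Lambda\,d(\cdot,Q)^\beta)_+$ is a density. Put $\chi_j=\eps_n\chi((\cdot-z_j)/h_n)$ for $1\le j\le S$. We can take $S\asymp h_n^{-d}$, with supports at mutual distance at least $2^{1/\beta}h_n$ inside the concentric ball of radius $q/2$. Then $\log S\sim\ell_n$.

For large $n$, all the functions $f_0+\sum_j\pm\chi_j$ belong to $\Sigma$. Indeed, the H\"older condition between two different supports follows from their separation. Between a support and a point at distance $D>0$ from $Q$, it follows from $\eps_n+\min(m',\Lambda D^\beta)\le\Lambda(D+q/2)^\beta$. In the other cases it is inherited from $\chi$ or $f_0$.

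Choose the signs independently and uniformly. Suppose that $\err(\tilde H_n,f)<(1-\theta)\eps_n$. Then the level at which a sample point nearest to $z_j$ enters $\tilde H_n$ is within $(1-\theta)\eps_n$ of $f(z_j)=m'\pm\chi(0)\eps_n$. This determines every sign. So it suffices to show that any procedure recovers all signs with probability tending to $0$.

We may give the procedure a Poisson process of intensity $(n+n^{2/3})f$, since this has at least $n$ points with probability tending to $1$. Its restrictions to the supports are independent. The success probability is therefore at most $(1-p_n)^S$, where $p_n$ is the least error probability for one sign. Writing $\E_0$ for expectation under $f_0$,
\[
p_n=\tfrac12\E_0\min(W_+,W_-),\qquad W_\pm=\prod_x\big(1\pm\chi_j(x)/m'\big),
\]
where the product runs over the points of the process. By \eqref{eq:balance} and $\int\chi=0$, each $\log W_\pm$ has mean $-(c+o(1))\ell_n$ and variance $O(\ell_n)$ under $f_0$. Chebyshev's inequality gives $p_n\ge S^{-c-o(1)}$. Since $c<1$, we conclude that $(1-p_n)^S\to0$.
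\end{proof}

\subsection{Details from Section~\ref{sec:flat}}\label{app:flat}

We use three facts from \citet[Sections~5.4 and~6, Appendix~A.5]{rs}.
\begin{enumerate}
\item[(F1)] If $H$ and $E$ are $\eps$-interleaved with respect to $R$, then so are $H_{\ge\tau}$ and $E_{\ge\tau}$.
\item[(F2)] In that case, $|\prom(H)(i)-\prom(E)(i)|\le2\eps$ for all $i$.
\item[(F3)] If $\tau$ lies in the $n$th gap of $H$, then $H_{\ge\tau}$ has exactly $n$ leaves, each of length at least $\prom(H)(n-1)-\tau$.
\end{enumerate}

Consider a hierarchical clustering with finitely many persistent clusters. For a leaf $\bC$ and a parameter $r$ in or after $\life(\bC)$, let $\bC^+(r)$ be the cluster at $r$ into which $\bC$ has grown. Every cluster has this form. Moreover, $r$ comes after $\life(\bC)$ exactly when $\bC^+(r)=\bD^+(r)$ for some other leaf $\bD$.

\begin{lemma}\label{lem:leaves}
Let $H$ and $E$ have finitely many persistent clusters and the same number of leaves. Suppose that they are $\eps$-interleaved with respect to $R$, and that the leaves of $H$ have length greater than $2\eps$. Then there is a bijection between their leaves under which corresponding leaves are $\eps$-interleaved with respect to $R$.
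\end{lemma}

\begin{proof}
Let $\Phi$ send $A\in H(r)$ to the cluster of $E(r+\eps)$ containing $R(A)$, and define $\Psi$ symmetrically. These maps commute with passing to later parameters, and $A\subseteq\Psi\Phi(A)$. For each leaf $\bC_i$ of $H$, choose $c_i$ with $c_i,c_i+2\eps\in\life(\bC_i)$. Then choose a leaf $\bD_i$ of $E$ with $\Phi(\bC_i(c_i))=\bD_i^+(c_i+\eps)$. We claim that
\begin{equation}\label{eq:psi}
\Psi(\bD_i^+(r))=\bC_i^+(r+\eps)
\end{equation}
whenever the left side is defined. For $r\ge c_i+\eps$, this follows from $A\subseteq\Psi\Phi(A)$. For smaller $r$, the left side is contained in $\bC_i(c_i+2\eps)$, and so belongs to the leaf $\bC_i$.

Suppose that $\bD_i=\bD_j$. Taking $r=c_i+\eps$ in \eqref{eq:psi} gives $\bC_i(c_i+2\eps)=\bC_j^+(c_i+2\eps)$, so $i=j$. By counting, the $\bD_i$ are all the leaves of $E$.

We also have $\Phi(\bC_i^+(r))=\bD_i^+(r+\eps)$ whenever the left side is defined. This is clear for $r\ge c_i$. For $r<c_i$, the left side equals $\bD_j^+(r+\eps)$ for some $j$. Applying $\Psi$ gives $\bC_i(r+2\eps)=\bC_j^+(r+2\eps)$, so $j=i$.

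Finally, let $r$ come after $\life(\bC_i)$. Then $\bC_i^+(r)=\bC_j^+(r)$ for some $j\ne i$. Applying $\Phi$ shows that $r+\eps$ comes after $\life(\bD_i)$. The symmetric statement follows from \eqref{eq:psi}. Since a leaf is extended by the whole underlying set after its life, these statements give the required interleaving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By (F2), $\tau_H$ lies in the $n$th gap of $E$, and $\sigma=|\tau_H-\tau_E|\le2\eps$. By (F1) and (F3), Lemma~\ref{lem:leaves} applies to $H_{\ge\tau_H}$ and $E_{\ge\tau_H}$.

It remains to compare $E_{\ge\tau_H}$ with $E_{\ge\tau_E}$. Let $F$ be the one with the smaller threshold, so that the other is $F_{\ge\sigma}$. By (F3), all leaves of $F$ are longer than $\sigma$. Pruning by $\sigma$ therefore removes an initial segment of length $\sigma$ from each leaf, and changes nothing else. Each leaf is $\sigma$-interleaved with its truncation. Composing the interleavings gives $\eps+\sigma\le3\eps$.

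For sharpness, let $H$ have three points $p,q,q'$. The point $p$ enters at $0$. The points $q,q'$ enter at $10$, and merge with $p$ at $16$ and $12$, respectively. The second gap is $(2,6)$.

First let $q$ enter at $11$ and merge at $15$, and let $q'$ enter at $9$ and merge at $13$. The result is $1$-interleaved with $H$, but its second gap is empty, so its flattening is undefined. Thus $4$ is optimal.

Next let $\eps<1$, and modify $H$ as follows. Let $p$ enter at $\eps$, let $q,q'$ enter at $10-\eps$, and delay both merges by $\eps$. The result $E$ is $\eps$-interleaved with $H$, and $\tau_E=4+2\eps$. The earliest member of $\PF(H,2)$ is born at $4$, while the earliest member of $\PF(E,2)$ is born at $4+3\eps$. Thus $3$ is optimal.
\end{proof}

\end{document}
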